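\documentclass[10pt,a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{probl}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\def\RR{\mathbb{R}}
\def\QQ{\mathbb{Q}}
\def\EE{\mathbb{E}}
\def\C{\mathcal{C}}
\def\G{\mathcal{G}}
\def\one{\mathbf{1}}

\begin{document}
\title[The realizability problem is undecidable]{The realizability problem for pair correlation functions is undecidable in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the truncated moment problem of order two for point processes on $\RR^d$, which asks whether a given density and a given pair correlation function belong to some stationary point process. We prove that no algorithm decides this question, in any dimension $d\geq1$. The result holds at a fixed density, for pair correlation functions which are radial and bounded, have a hard core, are equal to one beyond a fixed distance, have a strictly positive structure factor and are specified by finitely many rational numbers. On the line these functions are piecewise polynomial. The problem is in fact $\Pi^0_1$-complete. We also show that some function of this kind is realizable although no realizing process has a computable five-point correlation measure. Hence there is neither a finite test for realizability nor a general effective closure of the moment hierarchy.
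\end{abstract}
\maketitle

\section*{Introduction}
A random system of points is rarely known through its law. Scattering experiments, simulations and approximate theories usually provide only its density $\rho$ and its pair correlation function $g$. The \emph{realizability problem} asks whether a given pair $(\rho,g)$ belongs to any point process at all. It arose in many-body theory in the early 1960s \cite{Yam61,GP64} and it recurs in the study of heterogeneous materials and of sphere packings \cite{To02,TS06}.

Infusino, Kuna and Rota \cite{IKR14} treated realizability as a moment problem on a semi-algebraic set of generalized functions. For the \emph{full} problem, where the moments of all orders are given, they replaced Haviland type conditions by explicit positivity conditions, under a growth assumption. The applications, however, lead to the \emph{truncated} problem, where only two moments are given. For this problem no explicit necessary and sufficient criterion has been found.

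In this paper we prove that there is no criterion which can be checked by a finite computation. To each input $u$ of a universal Turing machine we associate an explicit radial function $g_u$ such that, for a fixed density $\rho$,
\[
(\rho,g_u)\ \text{is realizable}\quad\Longleftrightarrow\quad\text{the machine can run forever on } u .
\]
The construction works in every dimension, including $d=1$.

\subsection*{Previous results}\ \\
For the full problem we refer to \cite{Len75,IKR14,IK20,IKKM24}. The results on the truncated problem are of three types.
\begin{enumerate}[I.]
\item Explicit necessary conditions, such as the non-negativity of $g$, the non-negativity of the structure factor, and Yamada's bound on number variances \cite{Yam61}.
\item Explicit sufficient conditions, mostly at low density \cite{AS91,CL04,KLS07,CIK16}.
\item Necessary and sufficient conditions of Haviland type \cite{KLS11,LM15}. They involve all quadratic polynomials which are non-negative on point configurations.
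\end{enumerate}
Torquato and Stillinger \cite[Section 3.3]{TS06} expected the conditions of type III to be impossible to check, and asked for a manageable list of conditions. Finite criteria do exist for a single integer-valued variable \cite{IKLS17,IO26}. On a finite set of sites the problem is decidable, although NP-complete \cite{Pit91}.

The closest earlier results concern a different question, namely whether a law on a finite window of $\mathbb Z^d$ extends to a translation invariant measure. For $d\geq2$ this question inherits the undecidability of the tiling problem, whereas for an interval of $\mathbb Z$ it has a simple answer; see \cite{GKLS17} and also \cite{CGHU12,WN18}. There the law in the window is prescribed and the correlations at larger distances are free. In the realizability problem only pairs are seen, but they are prescribed at \emph{all} distances. So the data must force a computation and yet be known exactly before the computation is carried out. To our knowledge, no undecidability result was available for this problem in any dimension.

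Our proof uses no tilings. The realizing processes are dilute gases of molecules with a bounded number of points, and the computation takes place in the \emph{distribution} of the bond lengths. Three ingredients have well-known precursors. Tapes are written as digit expansions, as in \cite{Moo91}. Linear relations between random variables are forced through their variances, as in the theory of distributions with given marginals \cite{GR81}. Unknown quantities are hidden from the marginals by the $2\times2$ interchange of \cite{Rys57}. Our geometric Lemma~\ref{Ruler} is in the spirit of \cite{AE45}.

\subsection*{Outline of the contents}\ \\
In Section~\ref{Sec-Prel} we pose the problem and recall what we need about point processes and computability. In Section~\ref{Sec-Main} we state the main result, Theorem~\ref{MainThm}.

Section~\ref{Sec-Proof} contains the proof. In Subsection~\ref{Sub-Ineq} we express the existence of an infinite run by finitely many linear inequalities between projections of planar measures. In Subsection~\ref{Sub-Col} we turn these inequalities into prescribed pair statistics for molecules with coloured points. In Subsection~\ref{Sub-g} we encode the colours by distances and define $g_u$. The proof is completed in Subsection~\ref{Sub-End}.

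In Section~\ref{Sec-Appl} we draw consequences for data with positive structure factor, for the maximal realizable density and for certificates. The Appendix contains the proof of the geometric lemma.

\section{Preliminaries}\label{Sec-Prel}
We write $\lambda_A$ for the Lebesgue measure restricted to $A$, $|\mu|$ for the total mass of a measure $\mu$, and $\ell_*\mu$ for its image under a map $\ell$. The area of the unit sphere of $\RR^d$ is $\omega_d$, with $\omega_1=2$.

\subsection{The realizability problem}\ \\
A point process is a random locally finite set $\eta\subset\RR^d$. Its $n$-point correlation measure $\rho_n$ is defined by $\int f\,d\rho_n=\EE\sum f(x_1,\dots,x_n)$, where the sum runs over the $n$-tuples of distinct points of $\eta$.

\begin{probl}[Realizability problem]\ \\
Given $\rho>0$ and a bounded measurable $g:[0,\infty)\to[0,\infty)$, decide whether there is a stationary point process on $\RR^d$ with
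\[
\rho_1(dx)=\rho\,dx,\qquad \rho_2(dx,dy)=\rho^2g(|x-y|)\,dx\,dy .
\]
\end{probl}
If there is one, we say that it \emph{realizes} $(\rho,g)$. We shall use the following special case of a theorem of Ambartzumian and Sukiasian \cite{AS91}; see also \cite[Theorem~3.1]{KLS07}.

\begin{theorem}\label{AS}\ \\
If $z>0$ and $z\,\omega_dD^d/d\leq e^{-1}$, then $(z,\one_{(D,\infty)})$ is realizable.
\end{theorem}

Suppose that $g=0$ on $[0,r_0)$ with $r_0>0$. Then any realizing process is concentrated on the set $\mathcal S$ of configurations whose distances are all at least $r_0$. This set is compact and metrizable in the vague topology. A \emph{quadratic polynomial} is a function
\[
P(\eta)=c+\sum_{x\in\eta}f(x)+\sum_{x\neq y\in\eta}h(x,y)
\]
with $f,h$ continuous and compactly supported. It is continuous on $\mathcal S$. The Riesz functional of $(\rho,g)$ is
\[
L(P)=c+\rho\int f(x)\,dx+\rho^2\iint h(x,y)g(|x-y|)\,dx\,dy .
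\]
The next statement is the hard core case of \cite{KLS11}.

\begin{prop}\label{Hav}\ \\
The pair $(\rho,g)$ is realizable if and only if $L(P)\geq0$ for every quadratic polynomial $P$ which is non-negative on $\mathcal S$.
\end{prop}
\begin{proof}
Necessity is clear. Conversely, the condition allows us to extend $L$ to a positive functional on $C(\mathcal S)$, that is, to a probability measure with the given $\rho_1,\rho_2$. These measures form a compact convex set which is invariant under translations. By the Markov--Kakutani theorem, one of them is stationary.
\end{proof}

\subsection{Splines and computability}\label{Sub-Comp}\ \\
A \emph{rational spline} is a compactly supported, piecewise polynomial function on $\RR$ with rational coefficients and finitely many rational breakpoints. It need not be continuous, and it is specified by finitely many rational numbers. A measure with such a density is called a \emph{spline measure}. Spline measures are preserved, effectively, by sums, convolutions and invertible rational affine maps. Throughout the paper $Q:=[0,1]^2$. If $\ell:\RR^2\to\RR$ is a non-constant rational affine function, then $\ell_*\lambda_Q$ is a spline measure.

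A set of finite objects is $\Pi^0_1$ if its complement is recursively enumerable. It is $\Pi^0_1$-hard if every $\Pi^0_1$ set reduces to it by a computable map, and $\Pi^0_1$-complete if it has both properties. A $\Pi^0_1$-hard set is not recursively enumerable, and so it is undecidable. A Radon measure is \emph{computable} if an algorithm approximates, to any given precision, the integral of any given rational piecewise linear continuous function with compact support.

We fix a universal nondeterministic Turing machine, whose input is a program that may ask for arbitrary bits. Its tape is infinite to the left. Configurations are written as finite words over an alphabet $\{1,\dots,m\}$, where one letter carries the head and the state. Let $\flat$ be the blank letter. Let $\mathcal R$ be the set of pairs $(u,v)$ of words of equal length such that $v$ can follow from $u$ in one step. It is recognized by a finite automaton which reads $u$ and $v$ in parallel.

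An \emph{infinite run} from $u$ is a sequence of words $u_0=u,u_1,u_2,\dots$ with
\[
u_{t+1}=\flat v_t\quad\text{and}\quad(u_t,v_t)\in\mathcal R\qquad\text{for all }t\geq0 .
\]
We call $u$ \emph{immortal} if such a run exists. We need two standard facts.
\begin{enumerate}[(M1)]
\item The set of immortal words is $\Pi^0_1$-hard. This is the non-halting problem. Since inputs can be padded with blanks, it remains true for the words longer than any given bound.
\item Some immortal word has no computable infinite run. Indeed, there is a computable infinite binary tree without computable infinite paths \cite{Kle52}. Take the program which asks for bits and halts when they leave the tree.
\end{enumerate}

\section{Realizability of pair correlation functions of finite range}\label{Sec-Main}
Let $\G$ be the set of non-negative rational splines with support in $(0,1]$.

\begin{theorem}\label{MainThm}\ \\
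Let $d\geq1$. There exist $\rho>0$ with $\rho\,\omega_d\in\QQ$, and a continuous computable function $g_\infty:[0,\infty)\to[0,1]$ equal to $0$ on $[0,3]$ and to $1$ on $[7,\infty)$, such that the functions
\[
g_G(r):=r^{1-d}\,G(r)+g_\infty(r),\qquad G\in\G,
\]
have the following properties.
\begin{enumerate}[(a)]
\item The set of all $G\in\G$ for which $(\rho,g_G)$ is realizable is $\Pi^0_1$-complete. In particular, no algorithm decides whether $(\rho,g_G)$ is realizable.
\item For some $G\in\G$ the pair $(\rho,g_G)$ is realizable, but no realizing process has a computable five-point correlation measure.
\end{enumerate}
If $d=1$, then $\rho$ is rational and $x\mapsto g_G(|x|)-1$ is a rational spline.
\end{theorem}

The density $\rho$ and the tail $g_\infty$ depend only on $d$, and $g_\infty$ is given explicitly in \eqref{Tail}. The input consists only of the rational numbers which define $G$.

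\begin{remark}\ \\
At low density, the process of Theorem~\ref{AS} is obtained from an explicit formula which expresses all the higher correlation functions in terms of $\rho$ and $g$. By part~(b), no effective rule of this kind covers all realizable data.
\end{remark}

\begin{remark}\ \\
The theorem concerns exact realizability in the continuum. We make no claim about approximate realizability or about the lattice $\mathbb Z^d$.
\end{remark}

\section{Proof of the main result}\label{Sec-Proof}
In this section $u$ is a word of length $|u|$. Unless we say otherwise, the objects that we construct do not depend on $u$.

\subsection{Linear inequalities between projections of measures}\label{Sub-Ineq}\ \\
Put $M:=m+1$, $B:=2M^2$ and $\phi_a(t):=(a+t)/B$. For a word $w=a_1\cdots a_n$ let
\[
I_w:=\phi_{a_1}\circ\dots\circ\phi_{a_n}\big([0,B^{-2}]\big),\qquad \Lambda:=\bigcup_wI_w ,
\]
where the empty word $\emptyset$ is included. The interval $I_w$ has length $B^{-|w|-2}$.

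\begin{lemma}\label{Decode}\ \\
The intervals $I_w$ are pairwise disjoint subsets of $[0,M/B]$, and each of them is the intersection of $\Lambda$ with an explicit open interval. Moreover, if $|w'|=|v'|$ and $I_w+MI_v$ meets $I_{w'}+MI_{v'}$, then $w=w'$ and $v=v'$.
\end{lemma}
\begin{proof}
Induction on the length gives $\Lambda\subset[0,M/B]$. Hence for $x\in I_w$ we can write $Bx=a+x'$ with $0\leq x'\leq M/B$. Here $a=0$ if $w$ is empty. Otherwise $a$ is the first letter of $w$, and $x'$ lies in the interval of the remaining word. So $x$ determines $w$. The same recursion shows that $I_w$ is the intersection of $\Lambda$ with $\phi_{a_1}\circ\dots\circ\phi_{a_n}\big((-\frac1{2B},\frac1{2B})\big)$.

Let also $y\in I_v$ and $By=b+y'$. Since $x'+My'\leq M(M+1)/B<1$, the integer part of $B(x+My)$ is $a+Mb$. This number determines $a,b\in\{0,\dots,m\}$. So if $w'$ and $v'$ are empty, then $w$ and $v$ are empty too. If they are not, the first letters agree, and we remove them and use induction.
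\end{proof}

\begin{prop}\label{System}\ \\
There is a finite system of inequalities
\begin{equation}\label{Sys}
\sum_{j\in J_k}\tau_{jk}\,(\ell_{jk})_*\pi_j\ \leq\ e_k,\qquad k=1,\dots,k_0,
\end{equation}
in unknown finite measures $\pi_1,\dots,\pi_{j_0}$ on $\RR^2$, with the following properties. The $\tau_{jk}$ are signs, the $\ell_{jk}$ are non-constant rational affine functions, and the $e_k$ are signed spline measures. Only $e_1=-B^{-|u|}\lambda_{I_u}$ depends on $u$. The measures
\begin{equation}\label{Cap}
\bar e_k:=e_k+\sum_{j\in J_k,\ \tau_{jk}=-1}(\ell_{jk})_*\lambda_Q
\end{equation}
are non-negative. Furthermore:
\begin{enumerate}[(i)]
\item if $u$ is immortal, or if $e_1$ is replaced by $0$, then there is a solution with $\pi_j\leq\lambda_Q$ for all $j$;
\item if there is a solution, then $u$ is immortal, and if in addition $\pi_1$ is computable, then some infinite run from $u$ is computable.
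\end{enumerate}
\end{prop}
\begin{proof}
Take a deterministic automaton for $\mathcal R$ with initial state $s_0$, set of final states $F$ and transitions $s\mapsto s(a,b)$. Let $\Lambda_s$ be the union of the intervals $I_w+MI_v\subset[0,1]$ over the pairs $(w,v)$ accepted from the state $s$. Put $I':=(M+1)I_\emptyset$. Then $\Lambda_s$ is the union of the sets $\phi_{a+Mb}(\Lambda_{s(a,b)})$, together with $I'$ if $s\in F$.

Let $x,y$ be the coordinates of $\RR^2$. The unknowns are $\pi=\pi_1$, a measure $\pi'$, and one measure $\pi_s'$ for each state. We write $\nu:=x_*\pi'$ and $\nu_s:=x_*\pi'_s$. With $a,b$ ranging over the letters, consider the inequalities
\begin{gather}
(\phi_\flat\circ y)_*\pi-B^2x_*\pi\leq-B^{-|u|}\lambda_{I_u},\label{Flow}\\
y_*\pi\leq\nu,\qquad(x+My)_*\pi\leq\nu_{s_0},\label{Dom}\\
B\nu\leq B\lambda_{I_\emptyset}+\sum_a(\phi_a)_*\nu,\qquad
B\nu_s\leq B\one_F(s)\lambda_{I'}+\sum_{a,b}(\phi_{a+Mb})_*\nu_{s(a,b)}.\label{Auto}
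\end{gather}
To bring them into the form \eqref{Sys}, repeat each term according to its integer coefficient. Then replace the unknown $\mu$ in each term $\pm\ell_*\mu$ by a new unknown $\tilde\mu$, and add the two inequalities $\pm(\ell_*\tilde\mu-\ell_*\mu)\leq0$. A solution of \eqref{Flow}--\eqref{Auto} extends to the new system by $\tilde\mu:=\mu$, and a solution of the new system solves the old one. We let \eqref{Flow} be the first inequality. Then $\bar e_1=B^2\lambda_{[0,1]}+e_1\geq0$, and $e_k\geq0$ for $k>1$.

(i) Take $\pi':=\lambda_{\Lambda\times[0,1]}$ and $\pi'_s:=\lambda_{\Lambda_s\times[0,1]}$. Since $(\phi_a)_*\lambda_A=B\lambda_{\phi_a(A)}$, the inequalities \eqref{Auto} hold. If $e_1$ is replaced by $0$, take $\pi:=0$. If $(u_t)$ is an infinite run, let $\pi$ be the Lebesgue measure on the union of the disjoint squares $I_{u_t}\times I_{v_t}$. Their sides are $h_t=B^{-|u|-t-2}$. We have
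\[
x_*\pi=\sum_{t\geq0}h_t\lambda_{I_{u_t}},\qquad
(\phi_\flat\circ y)_*\pi=\sum_{t\geq0}Bh_t\lambda_{I_{u_{t+1}}}=B^2\sum_{t\geq1}h_t\lambda_{I_{u_t}},
\]
so \eqref{Flow} is an equality. The measures $y_*\pi$ and $(x+My)_*\pi$ are concentrated on $\Lambda$ and $\Lambda_{s_0}$, and their densities are at most $\sum_th_t\leq1$. This gives \eqref{Dom}.

(ii) Let $\beta:=\max_s\nu_s(\RR\setminus\Lambda_s)$. By \eqref{Auto} we have $B\beta\leq m^2\beta$, and so $\beta=0$. In the same way $\nu$ is concentrated on $\Lambda$. By \eqref{Dom}, $\pi$-almost every point satisfies $y\in\Lambda$ and $x+My\in\Lambda_{s_0}$.

Call a word $w$ \emph{alive} if $x_*\pi(I_w)>0$. By \eqref{Flow}, $u$ is alive. If $w$ is alive, then $\pi(I_w\times I_v)>0$ for some $v$, and Lemma~\ref{Decode} gives $(w,v)\in\mathcal R$. Moreover, \eqref{Flow} shows that $\flat v$ is alive whenever $y_*\pi(I_v)>0$. So we obtain an infinite run by passing from $w$ to $\flat v$, for any $v$ with $(w,v)\in\mathcal R$ and $y_*\pi(I_v)>0$.

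By Lemma~\ref{Decode}, $y_*\pi(I_v)$ is the measure of an explicit open interval. If $\pi$ is computable, its positivity is therefore detected in finite time, and a suitable $v$ can be found by search.
\end{proof}

\subsection{Coloured molecules}\label{Sub-Col}\ \\
Let $\C$ be a finite ordered set, whose elements are called \emph{colours}. A \emph{molecule} is a pair $(C,\xi)$ with $\emptyset\neq C\subset\C$ and $\xi\in\RR^C$. An \emph{ensemble} is a finite measure on the set of molecules. Its \emph{marginals} are the distribution of $\xi_c$ on the event $\{c\in C\}$, and the distribution of $\xi_{c'}-\xi_c$ on the event $\{c,c'\in C\}$ for $c<c'$. These distributions are not normalized. We now choose the colours and prescribe the marginals.

For each inequality $k$ in \eqref{Sys} we take two \emph{shared} colours $a_k<b_k$. Every other colour is \emph{private} to one unknown $j$. The unknown $j$ has three private colours $p_j^0<p_j^1<p_j^2$, called \emph{anchors}. To them we attach the functions $0,\theta_1,\theta_2$ of $\theta\in\RR^2$. The anchors of all the unknowns precede the other colours in the order.

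The unknown $j$ also has a number of \emph{sockets}. A socket consists of two colours labelled $+$ and $-$, a type ($1$ or $2$), and a rational affine function of $\theta$, which is attached to both colours. The sockets of $j$ are the following.
\begin{itemize}
\item Two \emph{flags}, one of each type.
\item For each $k$ with $j\in J_k$, a socket of type $1$ with function $\alpha_{jk}\ell_{jk}$, whose colour labelled $+$ is $a_k$.
\item For each $k$ with $j\in J_k$, a socket of type $2$ with function $(\alpha_{jk}+1)\ell_{jk}$, whose colour labelled $\tau_{jk}$ is $b_k$.
\end{itemize}
All the colours not named here are private and distinct. We choose the rational numbers $\alpha_{jk}$ and the functions of the flags so that, for each $j$, the functions of the anchors and of the sockets have pairwise different linear parts. In particular $\alpha_{jk}\neq0$.

For $\sigma=(\sigma_1,\sigma_2)\in\{+,-\}^2$, let $C_j(\sigma)$ consist of the anchors of $j$ and of the colour labelled $\sigma_i$ from each socket of $j$ of type $i$. For $\theta\in Q$, we obtain a molecule with colour set $C_j(\sigma)$ by letting each $\xi_c$ be the value at $\theta$ of the attached function. Given $\pi\leq\lambda_Q$, we define an ensemble $\Xi_j(\pi)$ of such molecules. For each of the four values of $\sigma$ we distribute $\theta$ according to
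\[
\pi\quad\text{if }\sigma_1=\sigma_2,\qquad\qquad\lambda_Q-\pi\quad\text{if }\sigma_1\neq\sigma_2 .
\]
This ensemble has mass $2$ and the following properties.
\begin{enumerate}[(E1)]
\item On each event $\{\sigma_i=\pm\}$, the distribution of $\theta$ is $\lambda_Q$. Hence the marginals of pairs which contain an anchor do not depend on $\pi$.
\item For $j\in J_k$, the marginal of $(a_k,b_k)$ is $(\ell_{jk})_*\pi$ if $\tau_{jk}=+$, and it is $(\ell_{jk})_*(\lambda_Q-\pi)$ if $\tau_{jk}=-$.
\item There is an integer $A$ such that, for all choices of $\pi_j\leq\lambda_Q$, every pair marginal of $\sum_j\Xi_j(\pi_j)$ is at most $A\lambda_{[-A,A]}$. This holds because the linear parts are different.
\end{enumerate}

For $c<c'$ we prescribe a spline measure $\mu_{cc'}$ as follows.
\begin{enumerate}[(D1)]
\item If $c$ and $c'$ lie together in no set $C_j(\sigma)$, then $\mu_{cc'}:=0$.
\item If $c$ is an anchor of $j$, then $\mu_{cc'}$ is the marginal of $\Xi_j(\pi)$ given by (E1).
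\item $\mu_{a_kb_k}:=\bar e_k$, see \eqref{Cap}.
\item In all the remaining cases, $\mu_{cc'}:=A\lambda_{[-A,A]}$.
\end{enumerate}
The rules (D1) and (D2) agree where both apply. Only $\mu_{a_1b_1}$ depends on $u$.

\begin{lemma}\label{Ensemble}\ \\
There are spline measures $\mu_c$, independent of $u$ and with $|\mu_c|=2$ for every anchor $c$, such that the following holds. If \eqref{Sys} has a solution with $\pi_j\leq\lambda_Q$, then some ensemble has the marginals $\mu_c$ and $\mu_{cc'}$.
\end{lemma}
\begin{proof}
Start from $\sum_j\Xi_j(\pi_j)$. Its pair marginals equal $\mu_{cc'}$ in the cases (D1) and (D2). They are at most $\mu_{cc'}$ in case (D3), by (E2) and \eqref{Sys}, and in case (D4), by (E3). We make up each deficit with molecules having just the colours $c,c'$, in which $\xi_c=0$ and $\xi_{c'}$ is distributed according to the deficit. These molecules contain no anchor.

Next, add to all the coordinates of each molecule a common independent shift, uniform on $[-1,1]$. The pair marginals do not change. The marginal of an anchor $c$ is now a spline measure of mass $2$ which does not depend on the solution, and we call it $\mu_c$. The marginal of any other colour is at most $A'\lambda_{[-A',A']}$, for an integer $A'$ independent of $u$ and of the solution. This holds because the mass of the ensemble and the coordinates are bounded uniformly. We set $\mu_c:=A'\lambda_{[-A',A']}$ and make up the deficit with molecules of the single colour $c$.
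\end{proof}

We put $W:=\sum_c|\mu_c|$. Every ensemble with these marginals has mass at most $W$.

\subsection{The pair correlation functions}\label{Sub-g}\ \\
A pair correlation function sees neither colours nor directions. The following lemma, proved in the Appendix, allows us to recover both from distances.

\begin{lemma}\label{Ruler}\ \\
For every $d\geq1$ there is an integer $N\geq4$ such that, for every $n$, there are rational numbers $0<\epsilon<L_1<\dots<L_n<1-\epsilon$ with the following properties.
\begin{enumerate}[(i)]
\item The intervals $V_{\alpha\beta}=V_{\beta\alpha}:=L_\beta-L_\alpha+[-\epsilon,\epsilon]$, $\alpha<\beta$, are pairwise disjoint subsets of $(\epsilon,1)$.
\item If $X\subset\RR^d$ has at least $N$ points and all its distances lie in $\bigcup V_{\alpha\beta}$, then there is an injection $\iota:X\to\{1,\dots,n\}$ with $|x-y|\in V_{\iota(x)\iota(y)}$ for all $x\neq y$ in $X$.
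\end{enumerate}
\end{lemma}
By (i) the labelling $\iota$ is unique. We apply the lemma with $n=N|\C|$. We identify the indices, in lexicographic order, with the \emph{marks} $(c,i)\in\C\times\{1,\dots,N\}$. The mark $(c,1)$ is the \emph{head} of the colour $c$.

Let $\kappa_1$ be the point mass at $0$, and let $\kappa_i$ be the uniform law on $[-1,1]$ for $2\leq i\leq N$. Choose a rational $\delta>0$ such that, for all $u$, the supports of all the measures $\mu_c*\kappa_2$ and $\mu_{cc'}*\kappa_2*\kappa_2$, as well as the interval $[-2,2]$, lie in $[-\epsilon/2\delta,\epsilon/2\delta]$. To a molecule $(C,\xi)$ we associate the random set
\begin{equation}\label{Body}
\big\{L_{(c,i)}+\delta(\xi_c+\zeta_{c,i})\ :\ c\in C,\ 1\leq i\leq N\big\}\subset[0,1],
\end{equation}
where the $\zeta_{c,i}$ are independent with laws $\kappa_i$.

For marks $\alpha=(c,i)<\beta=(c',i')$, let $\gamma_{\alpha\beta}$ be the image under $t\mapsto L_\beta-L_\alpha+\delta t$ of
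\[
\mu_{cc'}*\kappa_i*\kappa_{i'}\quad\text{if }c<c',\qquad\qquad|\mu_c|\,\kappa_i*\kappa_{i'}\quad\text{if }c=c' .
\]
This is a spline measure supported in $V_{\alpha\beta}$. In an ensemble with the prescribed marginals, it is the distribution of the distance between the points of \eqref{Body} with marks $\alpha$ and $\beta$. Let $\Gamma_u$ be the density of $\sum_{\alpha<\beta}\gamma_{\alpha\beta}$.

Let $\varphi$ be the sum, over all marks, of the images of $\mu_c*\kappa_i/W$ under $t\mapsto L_{(c,i)}+\delta t$. It is a spline measure on $[0,1]$ of mass $N$. Let $\Phi$ be the image of the product of $\varphi$ and the uniform law on the unit sphere under $(t,\mathbf e)\mapsto t\mathbf e$. Finally, fix $z>0$ with $z\,\omega_d\in\QQ$ such that Theorem~\ref{AS} applies with $D=5$. We define
\begin{equation}\label{Tail}
\rho:=Nz,\qquad g_\infty(|x|):=N^{-2}\big(\one_{\{|\cdot|>5\}}*\Phi*\Phi\big)(x),\qquad G_u:=\frac{2\,\Gamma_u}{WN^2z\,\omega_d},
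\end{equation}
and $g_u:=g_{G_u}$. The measure $\Phi/N$ is a probability measure on the unit ball with an explicit density. So $\rho$ and $g_\infty$ have the properties listed in Theorem~\ref{MainThm}, including those for $d=1$. We have $G_u\in\G$, and the map $u\mapsto G_u$ is computable, since all the other ingredients are fixed finite rational data.

\subsection{Proof of the main result}\label{Sub-End}

\begin{prop}\label{Equiv}\ \\
The pair $(\rho,g_u)$ is realizable if and only if $u$ is immortal. If some realizing process has a computable five-point correlation measure, then some infinite run from $u$ is computable.
\end{prop}
\begin{proof}\ \\
\textbf{Sufficiency}\ \\
Let $u$ be immortal. By Proposition~\ref{System}(i) and Lemma~\ref{Ensemble}, there is an ensemble $\Xi$ with the prescribed marginals. Take a process of \emph{centres} which realizes $(z,\one_{(5,\infty)})$. Independently for each centre $x$, draw a molecule according to $\Xi/W$, or no molecule with the remaining probability. Draw also a uniform unit vector $\mathbf e$, and place points at $x+t\mathbf e$ for all $t$ in the set \eqref{Body}. The centres themselves are discarded.

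The resulting process is stationary. The mean measure of the points around one centre is $\Phi$, so the density is $zN=\rho$. Pairs from different centres contribute $\rho^2g_\infty$ to $\rho_2$. Pairs from the same centre are isotropic. The number of such ordered pairs per unit volume with distance in $dr$ is
\[
\frac{2z}{W}\,\Gamma_u(r)\,dr=\rho^2\,r^{1-d}G_u(r)\cdot\omega_dr^{d-1}dr .
\]
Hence the process realizes $(\rho,g_u)$.

\smallskip\noindent\textbf{Necessity}\ \\
Let $\eta$ be any stationary process which realizes $(\rho,g_u)$.

\emph{Step I: clusters.} Almost surely, each distance in $\eta$ either lies in some $V_{\alpha\beta}$ or is at least $3$. So $|x-y|\leq1$ is an equivalence relation on $\eta$. Its classes are finite, and we call them \emph{clusters}. Let $\Theta$ be $W/z$ times the mean number of clusters per unit volume, regarded as a measure on finite sets modulo translation. A cluster is located at its lexicographically smallest point. By Campbell's formula and \eqref{Tail},
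\begin{equation}\label{Campbell}
\int|X|\,\Theta(dX)=NW,\qquad\int\sum_{\{x,y\}\subset X}f(|x-y|)\,\Theta(dX)=\sum_{\alpha<\beta}\int f\,d\gamma_{\alpha\beta}
\end{equation}
for every bounded measurable $f$.

Let $\mathfrak n(X)$ be the number of pairs in $X$ whose distance lies in some $V_{\alpha\beta}$ with $\alpha,\beta$ of the same colour. We claim that
\begin{equation}\label{Count}
\mathfrak n(X)\leq\tfrac{N-1}2\,|X| .
\end{equation}
If $|X|<N$, this is clear, and the inequality is strict. If $|X|\geq N$, Lemma~\ref{Ruler} labels the points of $X$ by distinct marks. Then $\mathfrak n(X)=\sum_c\binom{n_c}2$, where $n_c\leq N$ is the number of marks of colour $c$ which occur. This proves \eqref{Count}, with equality only if every $n_c$ is $0$ or $N$.

On the other hand, \eqref{Campbell} gives $\int\mathfrak n\,d\Theta=\binom N2W=\frac{N-1}2\int|X|\,d\Theta$. Hence $\Theta$-almost every cluster is labelled, and contains either all or none of the marks of each colour. We denote by $x_c$ its head of colour $c$, and for $c<c'$ we put
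\[
\xi_{cc'}:=\delta^{-1}\big(|x_{c'}-x_c|-L_{(c',1)}+L_{(c,1)}\big).
\]
Since the intervals $V_{\alpha\beta}$ are disjoint, \eqref{Campbell} yields two facts. The clusters containing $c$ have mass $|\mu_c|$. On the clusters containing $c$ and $c'$, the distribution of $\xi_{cc'}$ is $\mu_{cc'}$.

\emph{Step II: colour sets.} Fix $j$ and write $0,1,2$ for its anchors. Let $\Theta_j$ be the restriction of $\Theta$ to the clusters containing the anchor $0$. It has mass $2$. By (D1), the measures $\Theta_j$ are carried by disjoint sets. We have $|\mu_{01}|=|\mu_{02}|=|\mu_1|=|\mu_2|=2$. So, up to null sets, the three anchors occur in the same clusters.

Let $c^+,c^-$ be the colours of a socket of $j$. One of them is private, so they exclude each other by (D1). Also $|\mu_{0c^+}|=|\mu_{0c^-}|=1$. Therefore $\Theta_j$-almost every cluster contains exactly one colour from each socket. Let $\sigma_1,\sigma_2$ be the labels of the colours present in the two flags. The colours of the flags are private, so (D1) forces the colour present in any socket of type $i$ to have the label $\sigma_i$. Thus the cluster contains $C_j(\sigma)$.

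\emph{Step III: linear relations.} Fix a socket of $j$, with function $f$, and let $c$ denote whichever of its two colours is present. By (D2) and Step II:
\begin{quote}
$(*)$ each of $\xi_{01},\xi_{02},\xi_{12},\xi_{0c},\xi_{1c},\xi_{2c}$ has the same distribution under $\Theta_j$ as the corresponding difference of coordinates has under $\Xi_j(0)$.
\end{quote}
The triangle inequality gives $\xi_{0c}\leq\xi_{01}+\xi_{1c}$. Under $\Xi_j(0)$ equality holds, so by $(*)$ the two sides have the same integral under $\Theta_j$. Hence they are equal almost everywhere, and $x_c$ lies on the ray from $x_0$ through $x_1$. The same argument applies to $x_2$. So all the heads of $C_j(\sigma)$ lie on this ray. Since $L_{\alpha+1}-L_\alpha>2\epsilon$, they lie in the order of their colours. Consequently
\begin{equation}\label{Additive}
\xi_{c'c''}=\xi_{0c''}-\xi_{0c'}\qquad\text{for all }0<c'<c''\text{ in }C_j(\sigma).
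\end{equation}

Put $\theta:=(\xi_{01},\xi_{02})$. By \eqref{Additive} we have $2\xi_{0c'}\xi_{0c''}=\xi_{0c'}^2+\xi_{0c''}^2-\xi_{c'c''}^2$. So $(\xi_{0c}-f(\theta))^2$ is a linear combination of a constant, of the six variables in $(*)$ and of their squares. Its integral under $\Theta_j$ therefore equals its integral under $\Xi_j(0)$, which is zero. We conclude that
\begin{equation}\label{Position}
\xi_{0c}=f(\theta)\qquad\Theta_j\text{-almost everywhere}.
\end{equation}

\emph{Step IV: the inequalities.} Let $\pi_j^\pm$ be the distribution of $\theta$ under $\Theta_j$ on the event $\{\sigma_1=+,\ \sigma_2=\pm\}$. Let $j\in J_k$. The colour $a_k$ is present exactly when $\sigma_1=+$. By \eqref{Position}, (D2) and (E1),
\[
(\alpha_{jk}\ell_{jk})_*(\pi_j^++\pi_j^-)=\mu_{0a_k}=(\alpha_{jk}\ell_{jk})_*\lambda_Q .
\]
As $\alpha_{jk}\neq0$, it follows that
\begin{equation}\label{Complement}
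(\ell_{jk})_*\pi_j^-=(\ell_{jk})_*\lambda_Q-(\ell_{jk})_*\pi_j^+ .
\end{equation}
Both $a_k$ and $b_k$ are present when $\sigma=(+,\tau_{jk})$. In that case $\xi_{a_kb_k}=\ell_{jk}(\theta)$, by \eqref{Additive} and \eqref{Position}. Since the $\Theta_j$ are carried by disjoint sets,
\[
\sum_{j\in J_k}(\ell_{jk})_*\pi_j^{\tau_{jk}}\leq\mu_{a_kb_k}=\bar e_k .
\]
By \eqref{Complement} and \eqref{Cap}, this says that the measures $\pi_j^+$ solve \eqref{Sys}. Hence $u$ is immortal, by Proposition~\ref{System}(ii).

\emph{Step V: computability.} Let $\alpha_0,\dots,\alpha_4$ be the heads of the three anchors of the unknown $1$ and of the colours labelled $+$ in its two flags. Let $\chi_{ab}$ be a rational piecewise linear continuous function supported in $(0,1)$, equal to $1$ on $V_{\alpha_a\alpha_b}$ and to $0$ on the other intervals $V_{\alpha\beta}$. Let $\chi$ be a function of the same kind on $\RR^d$, with compact support and integral $1$. Five points of $\eta$ satisfy $\prod_{a<b}\chi_{ab}(|x_a-x_b|)\neq0$ exactly when they carry the marks $\alpha_0,\dots,\alpha_4$ in one cluster. So for every continuous $\psi$,
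\[
\int\psi\,d\pi_1^+=\frac Wz\int\chi(x_0)\,\psi(\theta)\prod_{a<b}\chi_{ab}(|x_a-x_b|)\,d\rho_5 ,
\]
where $\theta$ is the affine function of $|x_0-x_1|$ and $|x_0-x_2|$ defined in Step III. If $\rho_5$ is computable, then so is $\pi_1^+$, and Proposition~\ref{System}(ii) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MainThm}]
Proposition~\ref{Equiv} and (M2) give part (b). Proposition~\ref{Equiv} and (M1) show that the set in part (a) is $\Pi^0_1$-hard. It remains to enumerate its complement.

Given $G\in\G$, choose a rational $r_0>0$ such that $g_G=0$ on $[0,r_0)$. By Proposition~\ref{Hav}, $(\rho,g_G)$ is not realizable if and only if $L(P)<0$ for some quadratic polynomial $P$ which is non-negative on $\mathcal S$. The number of points of a configuration in $\mathcal S$ lying in a given bounded set is bounded. So after adding a small constant to $P$ and approximating uniformly, we may assume that $c$ is rational and that $f,h$ are rational and piecewise linear.

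For such $P$, non-negativity on $\mathcal S$ is a first order statement about boundedly many real variables, and it is decidable by Tarski's theorem \cite{Tar51}. The number $L(P)$ is computable. Hence a search through all such $P$ terminates exactly when $(\rho,g_G)$ is not realizable.
\end{proof}

\section{Applications}\label{Sec-Appl}

\subsection{Data with positive structure factor}\ \\
The structure factor of $(\rho,g)$ is $S(\mathbf k):=1+\rho\int e^{i\mathbf k\cdot x}(g(|x|)-1)\,dx$. The condition $S\geq0$ expresses the non-negativity of $L$ on squares of linear polynomials. The undecidable instances satisfy it with room to spare.

\begin{corollary}\ \\
There are $G_*\in\G$ and $c_*>0$ such that $(\rho,g_{G_*})$ is realizable and the following holds. For every $\varepsilon>0$, realizability of $(\rho,g_G)$ remains undecidable for the inputs $G$ with $\|G-G_*\|_\infty<\varepsilon$ and with $S\geq c_*$ everywhere.
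\end{corollary}
\begin{proof}
Define $G_*$ like $G_u$, with $e_1$ replaced by $0$. By Proposition~\ref{System}(i), the construction in the proof of Proposition~\ref{Equiv} realizes $(\rho,g_{G_*})$. Let $Y(\mathbf k)$ be the sum of $e^{i\mathbf k\cdot x}$ over the points placed around a centre at the origin. Let $S_0\geq1-e^{-1}$ be the structure factor of the centres. Then the structure factor of $(\rho,g_{G_*})$ satisfies
\[
\rho\,S=z\big(\EE|Y|^2-|\EE Y|^2\big)+zS_0|\EE Y|^2\geq z(1-e^{-1})\,\EE|Y|^2 .
\]
The right-hand side is positive at $\mathbf k=0$. It is positive for $\mathbf k\neq0$ too, because $Y(\mathbf k)$ depends non-trivially on the variables $\zeta_{c,i}$. Since $S$ is continuous and tends to $1$ at infinity, $2c_*:=\inf S$ is positive. Now $\|G_u-G_*\|_\infty=O(B^{-|u|})$, so the claim follows from (M1).
\end{proof}

\subsection{The maximal realizable density}\ \\
Independent thinning lowers the density and preserves $g$. For this reason the realizability problem is often posed as that of finding the supremum $\bar\rho(g)$ of the densities at which $g$ is realizable \cite{KLS07}.

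\begin{corollary}\ \\
We have $\bar\rho(g_u)\leq\rho$ for every $u$, and it is undecidable whether $\bar\rho(g_u)=\rho$.
\end{corollary}
\begin{proof}
Suppose that $(t\rho,g_u)$ is realizable. Then the right-hand sides in \eqref{Campbell} are multiplied by $t$ and by $t^2$, respectively. Integrating \eqref{Count} gives $t^2\leq t$, so $t\leq1$. By Proposition~\ref{Hav}, a limit of realizable densities is realizable. Hence $\bar\rho(g_u)=\rho$ if and only if $u$ is immortal.
\end{proof}

\subsection{Certificates}\ \\
Call a pair $(P,n)$ a \emph{certificate} for $G$ if $P$ is a rational piecewise linear quadratic polynomial, non-negative on $\mathcal S$, with $L(P)\leq-2^{-n}$. Its \emph{size} is $n$ plus the length of the description of $P$. We have seen that every non-realizable input has a certificate.

\begin{corollary}\ 
\begin{enumerate}[(i)]
\item No computable function of the length of a non-realizable $G\in\G$ bounds the size of its smallest certificate.
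\item Any recursively enumerable list of realizable inputs omits some realizable $G\in\G$. In particular, no effective system of sufficient conditions or of constructions is complete.
\end{enumerate}
\end{corollary}
\begin{proof}
Suppose that the size is at most a computable number $n_0$. List the finitely many non-negative $P$ of length at most $n_0$ and compute each $L(P)$ within $2^{-n_0-2}$. The input is non-realizable exactly when one of the computed values is below $-2^{-n_0-1}$. This contradicts Theorem~\ref{MainThm}(a) and proves (i). Part (ii) holds because a $\Pi^0_1$-hard set is not recursively enumerable.
\end{proof}

\section{Appendix}
\subsection{Proof of Lemma~\ref{Ruler}}\ \\
Let $R(3,d+1)$ be the Ramsey number, and put $h:=2R(3,d+1)$ and $N:=(d+1)^{h-1}+1$. Let $K$ be large in terms of $d$. We first take real numbers $0<L_1<\dots<L_n<1$ which are algebraically independent over $\QQ$ and satisfy $L_{j+1}>KL_j$. The differences $L_j-L_i$, $i<j$, are then distinct. We prove the following exact statement.
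\begin{quote}
If $X\subset\RR^d$ has at least $N$ points and each of its distances is of the form $L_j-L_i$, then $X$ is isometric to a subset of $\{L_1,\dots,L_n\}$.
\end{quote}
If $|x-y|=L_j-L_i$, we say that the pair $x,y$ has \emph{label} $\{i,j\}$ and \emph{level} $j$. In this case $(1-1/K)L_j<|x-y|<L_j$.

\smallskip\noindent{\bf Step I}: a chain of increasing levels.\\
By the triangle inequality, being equal or having level less than $j$ is an equivalence relation on $X$. There are no $d+2$ equidistant points in $\RR^d$. So, by compactness and for $K$ large, at most $d+1$ points can have pairwise the same level.

Let $j$ be the highest level in $X$. The relation above then has between $2$ and $d+1$ classes. Choose a point $x_h$ outside a largest class, and repeat the argument inside that class. Since $|X|>(d+1)^{h-1}$, we obtain points $x_0,\dots,x_h$ and levels $j_1<\dots<j_h$ such that
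\[
|x_k-x_l|=L_{j_k}-L_{i(k,l)}\qquad\text{for }0\leq l<k\leq h,
\]
with suitable indices $i(k,l)<j_k$.

\smallskip\noindent{\bf Step II}: three collinear points.\\
Let $\mathbf e_k$ be the direction of $x_k-x_0$. Let $1\leq l<k$ and suppose that neither $i(k,l)$ nor $i(k,0)$ equals $j_l$. By the triangle inequality,
\[
|L_{i(k,l)}-L_{i(k,0)}|\leq|x_l-x_0|<L_{j_l}.
\]
So these two indices are either equal or both less than $j_l$. In either case $|x_k-x_0|$ and $|x_k-x_l|$ differ by at most $L_{j_l}/K$. As $|x_l-x_0|/|x_k-x_0|=O(1/K)$, the law of cosines gives $\mathbf e_k\cdot\mathbf e_l=O(1/K)$.

For each $k$ there is at most one $l$ with $i(k,0)=j_l$. The pairs $\{l,k\}$ of this kind therefore form a forest, and some set of $h/2$ indices in $\{1,\dots,h\}$ contains none of them. Within this set, call $l<k$ \emph{good} if $i(k,l)=j_l$. For $K$ large, $d+1$ unit vectors in $\RR^d$ cannot have pairwise inner products $O(1/K)$, since their Gram matrix would be invertible. So any $d+1$ of the indices contain a good pair. By Ramsey's theorem, some three indices are pairwise good. The corresponding points of $X$ are isometric to a set $\{L_a,L_b,L_c\}$. We call them $y_a,y_b,y_c$, and we choose a coordinate on their line in which they lie at $L_a,L_b,L_c$.

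\smallskip\noindent{\bf Step III}: the other points.\\
Let $x$ be another point of $X$, at distances $D_a,D_b,D_c$ from $y_a,y_b,y_c$. Pythagoras' theorem gives
\begin{multline*}
(L_b-L_c)D_a^2+(L_c-L_a)D_b^2+(L_a-L_b)D_c^2\\=-(L_a-L_b)(L_b-L_c)(L_c-L_a).
\end{multline*}
Each of $D_a,D_b,D_c$ is a difference of two of the $L_i$. By algebraic independence, the relation is an identity of polynomials in $L_1,\dots,L_n$. Substituting $L_c=L_b$, we see that the linear forms $D_b$ and $D_c$ become equal up to sign. So either their labels coincide, or they are $\{b,e\}$ and $\{c,e\}$ in some order. In the second case the triangle $x,y_b,y_c$ is degenerate, and $x$ lies on the line.

The same alternative holds for the other two pairs. Since $x$ cannot be equidistant from three collinear points, it lies on the line, say at the coordinate $t$. Write $t-L_a=L_e-L_f$. Then
\[
t-L_b=L_e-L_f+L_a-L_b
\]
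is again a difference of two of the $L_i$, which forces $f=a$ or $e=b$. Likewise $f=a$ or $e=c$. Hence $f=a$ and $t=L_e$. This proves the exact statement.

\smallskip\noindent{\bf Step IV}: perturbation.\\
Property (i) holds for all small $\epsilon$, and we claim that (ii) does too. Otherwise there are counterexamples $X_\epsilon$ for a sequence $\epsilon\to0$. Their cardinalities are bounded, since their distances are bounded above and away from zero. After translating them and passing to a subsequence, we may assume that they converge to a set with the same number of points, to which the exact statement applies. The resulting labelling works for $X_\epsilon$ when $\epsilon$ is small, which is a contradiction.

Finally, fix such a small rational $\epsilon$. Replace each $L_i$ by a rational number within $\epsilon/4$ of it, and replace $\epsilon$ by $\epsilon/2$. Each new interval $V_{\alpha\beta}$ lies in the old one, so (i) and (ii) remain true.\qed

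\end{document}
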